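# Property $R_\infty$ for triangular groups without classifying automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lins de Araujo and Santos Rego gave a criterion for the groups of upper triangular $n\times n$ matrices over an integral domain, $n\ge4$, to have property $R_\infty$. Their proof rests on Levchuk's classification of the automorphisms of unitriangular groups. We give a short, self-contained proof in which two calculations on the first superdiagonal replace that classification. The proof also covers $n=3$. We then show that every infinite finitely generated domain satisfies the criterion, and recover their theorem on arithmetic Borel subgroups.

## 1. Introduction

Let $\varphi$ be an automorphism of a group $G$. Its *Reidemeister number* $\mathcal R(\varphi)$ is the number of *$\varphi$-classes*, that is, orbits of the action $g\cdot x=gx\varphi(g)^{-1}$ of $G$ on itself. The group has *property $R_\infty$* if $\mathcal R(\varphi)=\infty$ for every $\varphi$.

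For an integral domain $R$, let $B_n(R)$ be the group of invertible upper triangular matrices, and let $PB_n(R)$ be its quotient by the scalar matrices.

**Theorem A.** *Let $R$ be an integral domain whose unit group $R^\times$ is finitely generated. Suppose that every ring automorphism $\alpha$ of $R$ has infinite Reidemeister number on $(R,+)$. Then $B_n(R)$ and $PB_n(R)$ have property $R_\infty$ for all $n\ge3$.*

**Corollary B.** *If $R$ is an infinite integral domain that is finitely generated as a ring, then $B_n(R)$ and $PB_n(R)$ have property $R_\infty$ for all $n\ge3$.*

**Theorem C.** *For every characteristic $p\ge0$ there are a global field $K$ of characteristic $p$ and finitely generated $S$-arithmetic subgroups $\Gamma_n\le PB_n(K)$, $n\ge2$, such that:*

1. *$\Gamma_2$ has an automorphism $\varphi$ with $1<\mathcal R(\varphi)<\infty$;*
2. *$\Gamma_n$ has property $R_\infty$ for all $n\ge3$.*

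*For $p=0$ the groups are finitely presented. For $p>0$ one may take $K=\mathbb F_q(t)$, where $q\ge4$ is any power of $p$.*

### Previous work

For $n\ge4$, Theorems A and C are essentially the two main theorems of Lins de Araujo and Santos Rego [LS1, Theorems 1.2 and 1.1]. There are two differences in the statements.

- Their criterion also assumes $\mathcal R(\tau_\alpha)=\infty$, where $\tau_\alpha(r,s)=(\alpha(s),\alpha(r))$. This assumption is redundant, because $(r,s)\mapsto r+s$ intertwines $\tau_\alpha$ with $\alpha$.
- In characteristics 2 and 3, their finitely generated examples use one field for $n=2$ and another for larger $n$. That version follows from Theorem C by taking two values of $q$.

They verify the criterion case by case for $\mathbb Z[t]$, $\mathbb Z[t^{\pm1}]$, $\mathbb F_p[t]$, $\mathbb F_p[t^{\pm1}]$ and rings of integers. They list the case $n=3$ as unknown over $\mathbb F_q[t]$ and $\mathbb F_q[t^{\pm1}]$.

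The main ingredient of their proof is Levchuk's theorem [Le]. For $n\ge4$ and $R\ne\mathbb F_2$, it factors every automorphism of the unitriangular group into inner, diagonal, central, extremal, flip and ring automorphisms.

The most recent treatment I know is by Dekimpe, Lins de Araujo and Santos Rego [DLS, Theorem 1.4]. It proves $R_\infty$ for a wider family of triangular groups with $n\ge4$, provided the group is finitely generated and $R$ has characteristic zero or is a suitable localization of $\mathbb F_q[t]$. It also relies on Levchuk's theorem, together with a lemma of Jabara [J]. A different criterion [LS2] applies for $n\ge2$, but requires infinitely many units and so does not give Theorem A.

### What is new

The main contribution is the proof of Theorem A in §§2–3, which uses only matrix multiplication and elementary algebra. Steps 2 and 3 below replace Levchuk's theorem.

To my knowledge, the case $n=3$ of Theorem A, Corollary B in this generality, and the use of a single field in characteristics 2 and 3 are also new. In §5, which is not needed for the results above, the same argument proves Conjecture 1.7 of [DLS].

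The idea of recovering a ring of scalars from a commutator map goes back to Mal'cev and Myasnikov; see [M]. Step 2 uses it in the form of "commuting maps", familiar from Lie algebras [BZ].

## 2. Three standard facts

These facts are well known; see for example [GW2]. We include the proofs. On an abelian group $Q$, written additively, $\mathcal R(\psi)=|Q/(1-\psi)Q|$.

**Lemma 1.** *Let $\varphi\in\operatorname{Aut}(G)$.*

*(a) If $s:G\to Q$ is a surjective homomorphism and $s\varphi=\psi s$ with $\psi\in\operatorname{Aut}(Q)$, then $\mathcal R(\varphi)\ge\mathcal R(\psi)$.*

*(b) If $d\in G$ and $\psi(g)=d\varphi(g)d^{-1}$, then $\mathcal R(\psi)=\mathcal R(\varphi)$.*

*(c) Let $N$ be a normal subgroup with $\varphi(N)=N$ and $G/N$ finitely generated abelian. If $\mathcal R(\varphi|_N)=\infty$, then $\mathcal R(\varphi)=\infty$.*

*Proof.* (a) The map $s$ sends $\varphi$-classes onto $\psi$-classes.

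(b) The bijection $x\mapsto xd$ sends $\psi$-classes onto $\varphi$-classes.

(c) Suppose $\mathcal R(\varphi)<\infty$. By (a), the endomorphism $1-\bar\varphi$ of $G/N$ has finite cokernel. Comparing ranks shows that its kernel is finite, say $\{Nd_1,\dots,Nd_k\}$.

If $u$ and $u'=gu\varphi(g)^{-1}$ both lie in $N$, then $Ng$ lies in this kernel, so $g\in Nd_j$ for some $j$. Hence $u'$ is in the $\varphi|_N$-class of $d_ju\varphi(d_j)^{-1}$. Each $\varphi$-class therefore contains at most $k$ of the $\varphi|_N$-classes, and $\mathcal R(\varphi|_N)<\infty$. ∎

## 3. Proof of Theorem A

Put $G=PB_n(R)$ and $m=n-1$. Let $U$ be the unitriangular group, viewed as a nilpotent normal subgroup of $G$. We write $[g,h]=ghg^{-1}h^{-1}$, and $E_{ij}$ for the matrix units.

Let $V=R^m$, with standard basis $e_1,\dots,e_m$ and coordinate hyperplanes $H_i=\{x\in V:x_i=0\}$. Reading off the first superdiagonal gives a surjective homomorphism
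$$v:U\to V,\qquad v(h)=(h_{12},h_{23},\dots,h_{n-1,n}).$$
If $g\in G$ has diagonal $(d_1,\dots,d_n)$, then conjugation by $g$ multiplies the $i$-th coordinate of $v(h)$ by $t_i(g)=d_i/d_{i+1}$. The map $(t_1,\dots,t_m)$ identifies $G/U$ with the finitely generated abelian group $(R^\times)^m$.

We will show that, up to an inner automorphism, every automorphism of $G$ acts as a ring automorphism on a quotient $(R,+)$ of $U$.

### Step 1. Characteristic subgroups

If $R^\times=\{1\}$, then $B_n(R)=G$. Otherwise pick a unit $\lambda\ne1$. A central element of $B_n(R)$ commutes with every $\operatorname{diag}(1,\dots,\lambda,\dots,1)$, so it is diagonal. It also commutes with every $1+E_{i,i+1}$, so it is scalar. Thus $G$ is the quotient of $B_n(R)$ by its centre. By Lemma 1(a), it suffices to treat $G$.

An element $g\in G$ lies in $U$ if and only if, for every $h\in G$, the sequence
$$[g,h],\quad [g,[g,h]],\quad\dots$$
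reaches $1$. Indeed, this holds for $g\in U$ because $U$ is normal and nilpotent. If $g\notin U$, choose $i$ with $t_i(g)\ne1$ and take $h=1+E_{i,i+1}$. Then $v$ sends the $k$-th term to $(t_i(g)-1)^ke_i\ne0$. Hence $U$ is characteristic in $G$.

From now on, fix $\varphi\in\operatorname{Aut}(G)$.

### Step 2. The induced map on $V$ is semilinear

For $g=1+X$ and $h=1+Y$ in $U$,
$$[g,h]=1+(XY-YX)g^{-1}h^{-1}.\tag{1}$$
Also $1+rE_{ij}=[1+rE_{i,j-1},\,1+E_{j-1,j}]$ when $j\ge i+2$. These identities give the usual description of the lower central series: $\gamma_k(U)$ consists of the matrices whose first $k-1$ superdiagonals vanish.

In particular $\ker v=\gamma_2(U)$, so $\varphi$ induces an additive bijection $f:V\to V$. For $x,y\in V$, write
$$x\sim y\quad\Longleftrightarrow\quad x_iy_j=x_jy_i\ \text{ whenever }|i-j|=1.$$
The second superdiagonal in (1) shows that $v(g)\sim v(h)$ if and only if $[g,h]\in\gamma_3(U)$. Thus $f$ and $f^{-1}$ preserve the relation $\sim$.

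**Claim.** *An additive map $A:V\to V$ satisfies $Ax\sim x$ for all $x$ if and only if it is multiplication by an element of $R$.*

Scalars clearly have this property. Conversely, suppose that
$$(Ax)_i\,x_j=(Ax)_j\,x_i\qquad(x\in V,\ |i-j|=1),\tag{2}$$
and put $c_j=(Ae_j)_j$. Taking $x=e_j$ gives $(Ae_j)_i=0$. Now replace $x$ by $x+e_j$ in (2), and subtract (2). The result is
$$(Ax)_i=c_jx_i.$$
Taking $x=e_i$ gives $c_i=c_j$. So all the $c_i$ are equal, and $A$ is multiplication by their common value. This proves the Claim.

Conjugation by $f$ is an automorphism of the ring $\operatorname{End}(V,+)$. By the Claim, it maps the subring $R$ of scalars onto itself. Hence there is a ring automorphism $\alpha$ of $R$ with
$$f(rx)=\alpha(r)f(x)\qquad(r\in R,\ x\in V).\tag{3}$$
In particular, $f$ maps submodules of $V$ to submodules of the same rank. Here rank means the maximal number of $R$-linearly independent elements.

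### Step 3. The map $f$ permutes the hyperplanes $H_i$ with $i\in I=\{2,n-2\}$

Assume $n\ge4$; the case $n=3$ is treated after Step 4. For $n=4$, the set $I$ has one element.

Let $C(x)=\{y\in V:y\sim x\}$, so that $f(C(x))=C(f(x))$. This submodule is defined by the linear equations
$$x_iy_{i+1}-x_{i+1}y_i=0\qquad(1\le i<m).$$
If $x_j\ne0$ for some $1<j<m$, then equations $j-1$ and $j$ are independent: only the first involves $y_{j-1}$, and only the second involves $y_{j+1}$. In that case $C(x)$ has rank at most $m-2$. For all other $x$, the system reduces to
$$x_1y_2=0,\qquad x_my_{m-1}=0.$$
So the submodules $C(x)$ of rank $m-1$ are exactly $C(e_1)=H_2$ and $C(e_m)=H_{n-2}$. Since $f$ preserves rank, it permutes them.

### Step 4. Conclusion

Write $f(H_i)=H_{\pi(i)}$, where $\pi$ is a permutation of $I$. Since $x-x_ie_i\in H_i$, equation (3) gives
$$f(x)_{\pi(i)}=u_i\,\alpha(x_i),\qquad\text{where }u_i=f(e_i)_{\pi(i)}\quad(i\in I).$$
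Each $u_i$ is a unit because $f$ is surjective. Choose $d\in G$ with $t_{\pi(i)}(d)=u_i^{-1}$ for $i\in I$, and put $\psi(g)=d\varphi(g)d^{-1}$. Then the surjective homomorphism
$$s:U\to(R,+),\qquad s(h)=\sum_{i\in I}h_{i,i+1},$$
satisfies $s(\psi(h))=\alpha(s(h))$.

By Lemma 1(a), $\mathcal R(\psi|_U)\ge\mathcal R(\alpha)=\infty$. By Lemma 1(b) and (c), $\mathcal R(\varphi)=\mathcal R(\psi)=\infty$. This proves Theorem A for $n\ge4$.

### The case $n=3$

Only Step 3 used $n\ge4$. We must show that $f$ permutes $H_1$ and $H_2$ in $V=R^2$. These are the maximal additive subgroups contained in the set
$$Z=H_1\cup H_2=\{x:x_1x_2=0\},$$
so it suffices to show that $f(Z)=Z$.

If $\operatorname{char}R=2$, then $h^2=1+h_{12}h_{23}E_{13}$ for $h\in U$. Hence $Z=\{v(h):h\in U,\ h^2=1\}$.

If $\operatorname{char}R\ne2$, then $Z$ is the set of vectors fixed by some element of $G\setminus U$. Indeed, a vector fixed by $(t_1,t_2)\ne(1,1)$ has a zero coordinate, while $(-1,1)$ and $(1,-1)$ fix $H_1$ and $H_2$ pointwise, respectively.

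Both descriptions of $Z$ are invariant under automorphisms of $G$. This completes the proof of Theorem A. ∎

## 4. Finitely generated rings and arithmetic groups

We use two classical facts about an integral domain $R$ that is finitely generated as a ring.

- Every maximal ideal of $R$ has finite index, and the intersection of all maximal ideals is zero. This is the Nullstellensatz over $\mathbb Z$ [E, Theorem 4.19].
- The group $R^\times$ is finitely generated [S].

Both facts are elementary for the rings used in Theorem C.

### Proof of Corollary B

By Theorem A, it suffices to show that $\mathcal R(\alpha)=\infty$ on $(R,+)$ for every ring automorphism $\alpha$. We count fixed points in finite quotients, an idea of Jabara [J] that is applied to $\mathbb F_p[t]$ in [LS1].

Since $R$ is infinite, the first fact shows that it has infinitely many maximal ideals. Each has a finite $\alpha$-orbit, because $R$ has only finitely many homomorphisms to a given finite field. So there are infinitely many orbits.

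Choose $k$ orbits, and let $\mathfrak a$ be the intersection of all ideals in them. By the Chinese remainder theorem, $R/\mathfrak a$ is a product of $k$ nonzero finite rings, each preserved by $\alpha$. Thus $\alpha$ fixes at least $2^k$ idempotents of $R/\mathfrak a$. On the finite group $R/\mathfrak a$, the kernel and cokernel of $1-\alpha$ have the same order. Lemma 1(a) now gives $\mathcal R(\alpha)\ge2^k$ for every $k$. ∎

### Proof of Theorem C

The groups $\Gamma_2$ below are the crystallographic and lamplighter groups used in [LS1]; for the latter see also [GW1]. Let $\omega$ be a primitive complex cube root of unity. For $p>0$, let $q\ge4$ be a power of $p$. Choose the following data.

| | $p=0$ | $p>0$ |
|---|---|---|
| field $K$ | $\mathbb Q(\omega)$ | $\mathbb F_q(t)$ |
| ring of $S$-integers $R$ | $\mathbb Z[\omega]$ | $\mathbb F_q[t^{\pm1}]$ |
| finite-index subgroup $\Lambda\le R^\times$ | $\langle\omega\rangle$ | $\langle t\rangle$ |
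| ring automorphism $\sigma$ | identity | $r(t)\mapsto r(t^{-1})$ |
| unit $a$ | $-1$ | any $a\in\mathbb F_q^\times$ with $a^2\ne1$ |

Put
$$\Gamma_2=R\rtimes\Lambda\ \le\ R\rtimes R^\times=PB_2(R),\qquad \Gamma_n=PB_n(R)\quad(n\ge3).$$
Realize $PB_n$ in $GL_n$ as the upper triangular matrices with last diagonal entry $1$. Then $PB_n(K)\cap GL_n(R)=PB_n(R)$, so all these groups are $S$-arithmetic.

For $p=0$ they are polycyclic, hence finitely presented. For $p>0$, the group $\Gamma_2$ is generated by $\mathbb F_q\subset R$ and $t\in\Lambda$. For $n\ge3$, the group $\Gamma_n$ is generated by its finitely generated diagonal subgroup and the matrices $1+E_{ij}$ with $i<j$, because the units generate $R$ additively.

Assertion 2 follows from Corollary B. For assertion 1, consider the automorphism $\varphi(r,\lambda)=(a\sigma(r),\sigma(\lambda))$ of $\Gamma_2$. For $h\in R$,
$$(h,1)\,(r,\lambda)\,\varphi(h,1)^{-1}=\bigl(r+(1-L_\lambda)h,\ \lambda\bigr),\qquad L_\lambda h=a\lambda\sigma(h).$$
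So the coset $R\times\{\lambda\}$ meets at most $|R/(1-L_\lambda)R|$ of the $\varphi$-classes.

If $p=0$, then $1-L_\lambda$ is multiplication by $1+\lambda\ne0$, which has finite cokernel. There are three cosets, so $\mathcal R(\varphi)<\infty$. Since $\varphi$ induces the identity on $\Lambda$, we also have $\mathcal R(\varphi)\ge3$.

If $p>0$, then $L_\lambda^2=a^2$. Hence $(1-L_\lambda)(1+L_\lambda)=1-a^2$ is invertible, and each coset lies in a single class. The $\varphi$-classes therefore correspond to the classes of inversion on $\Lambda\cong\mathbb Z$, and $\mathcal R(\varphi)=2$. ∎

## 5. A further consequence

For $J\subseteq\{1,\dots,n\}$, let $S_n^J(R)\le B_n(R)$ consist of the matrices whose $j$-th diagonal entry is $1$ for all $j\notin J$. The following statement is Conjecture 1.7 of [DLS], and it contains their Theorem 1.4.

**Proposition D.** *Let $R$ be an infinite integral domain, let $n\ge4$, and suppose that $J$ meets $\{i,i+1\}$ for every $1\le i<n$. If $\Gamma=S_n^J(R)$ is finitely generated, then it has property $R_\infty$.*

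*Proof.* The entries of finitely many generators of $\Gamma$ and of their inverses generate $R$ as a ring. If $\Gamma=B_n(R)$, apply Corollary B. Otherwise $J$ is a proper subset and $R^\times\ne\{1\}$, and we may regard $\Gamma$ as a subgroup of $PB_n(R)$ containing $U$.

The quotient $\Gamma/U$ is finitely generated abelian. By the proof of Corollary B, $\mathcal R(\alpha)=\infty$ for every ring automorphism $\alpha$. The argument of Step 1 shows that $U$ is characteristic in $\Gamma$, and Steps 2 and 3 use only the restriction of an automorphism to $U$.

Step 4 therefore applies whenever the units $t_i(d)=d_i/d_{i+1}$, $i\in I$, can be prescribed arbitrarily with $d\in\Gamma$. This is possible in the following cases:

- $n=4$, because $J$ meets $\{2,3\}$;
- $n\ge6$, because $J$ meets both of the disjoint pairs $\{2,3\}$ and $\{n-2,n-1\}$;
- $n=5$, when $J$ contains at least two of $2,3,4$.

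The only remaining case is $n=5$ and $J=\{1,3,5\}$. Here an element of $\Gamma$ acts on $V=R^4$ by the multipliers $(d_1,d_3^{-1},d_3,d_5^{-1})$. Among the fixed submodules of elements of $\Gamma$, those of rank $3$ are exactly $H_1$ and $H_4$. Thus $f$ permutes these two hyperplanes. Since $d_1$ and $d_5$ are arbitrary units, Step 4 applies with $I=\{1,4\}$. ∎
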